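\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mfB}{\mathfrak{B}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\jj}{\mathsf{j}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Generalized complex blow-ups without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
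\maketitle

\begin{abstract}
\noindent
We give elementary proofs of the blow-up theorems of Bailey, Cavalcanti and van der Leer Dur\'an. The canonical holomorphic ideal of a generalized Poisson submanifold turns out to be the largest ideal that vanishes on the submanifold and is preserved by the Dirac structure. From this description we deduce that the blow-up is generalized complex precisely when the conormal Lie algebras are degenerate. The only analytic input is Borel's lemma, which replaces a normal form theorem proved by Nash--Moser iteration. We also blow up compact generalized Poisson transversals by an explicit formula, using neither a normal form nor reduction.
\end{abstract}

\tableofcontents

\section{Introduction}

Complex submanifolds and compact symplectic submanifolds can both be blown up, and one expects a similar operation for the generalized complex structures of Hitchin and Gualtieri \cite{Gua}. Cavalcanti and Gualtieri \cite{CG} constructed it at non-degenerate complex points of four-manifolds. The general theory is due to Bailey, Cavalcanti and van der Leer Dur\'an \cite{BCL}. They proved that a \textsl{generalized Poisson submanifold} has a canonical blow-up, to which the generalized complex structure lifts if and only if the conormal Lie algebras are degenerate. They also proved that a compact \textsl{generalized Poisson transversal} can always be blown up, uniquely up to deformation.

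\medskip\noindent
Both proofs pass through normal forms. The first starts from Bailey's theorem \cite{Bai}, proved by a Nash--Moser argument, that a generalized complex structure is locally the product of a symplectic and a holomorphic Poisson structure. An inductive computation with spinors, together with Malgrange's theory of ideals of smooth functions \cite{Mal}, shows that the ideals of the submanifold in different charts agree. Polishchuk's criterion \cite{Pol} is then applied in each chart. The second proof extends the neighborhood theorem of Frejlich and M\u{a}rcu\c{t} \cite{FM} to generalized complex structures and performs a symplectic cut \cite{Ler} by generalized reduction. Bursztyn, Lima and Meinrenken \cite{BLM} later gave a short proof of such a neighborhood theorem. We know of no earlier proof of either blow-up theorem that avoids normal forms.

\medskip\noindent
In this paper we prove both theorems directly. Let $L$ be the Dirac structure of a generalized complex manifold and $Y$ a generalized Poisson submanifold. Consider the functions all of whose iterated derivatives along $L$ vanish on $Y$. They form a globally defined ideal, so there is nothing to glue, and local generators are found by solving a triangular system for their Taylor coefficients. As the ideal is preserved by $L$, all matrix entries of the generalized complex structure extend to the blow-up, except possibly the Poisson brackets considered by Polishchuk. As it is the largest such ideal vanishing on $Y$, the degeneracy condition along $Y$ is enough to make these brackets extend as well. This gives Theorem \ref{thm:main}. For a transversal we pull $L$ back to the blow-up and transform it by a small imaginary closed $2$--form. A pointwise estimate shows that the result is generalized complex, which gives Theorem \ref{thm:trans}.

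Several ingredients come from elsewhere. The two statements and the notion of holomorphic ideal are from \cite{BCL}. The degeneracy condition and the identity (\ref{eq:vv}) are Polishchuk's. The largest invariant ideal inside a given one is a standard device in differential algebra, and solving to infinite order by means of Borel's lemma is familiar from the theory of involutive structures \cite{Tre}. The first order structure along $Y$ was described in terms of the Courant bracket in \cite{BCL2}. M\u{a}rcu\c{t}, Sch\"u{\ss}ler and Zambon \cite{MSZ}, in their study of real blow-ups, observed that Dirac structures pull back to the blow-up of a transversal. Adding a small multiple of a fiberwise Fubini--Study form is the classical way to build K\"ahler and symplectic blow-ups \cite{Voi,McD}.

\medskip\noindent
Section \ref{sec:gcg} fixes conventions. Section \ref{sec:blow} recalls the blow-up of a holomorphic ideal, and then treats generalized Poisson submanifolds in Section \ref{sec:sub} and transversals in Section \ref{sec:trans}. These two parts are independent. In Section \ref{sec:compare} we check that the blow-ups obtained here are those of \cite{BCL}.

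\section{Generalized Complex Geometry}
\label{sec:gcg}

The material in this section is standard, see \cite{Gua,Bur}. Let $H$ be a closed real $3$--form on a manifold $M$, and let $\rho$ be the projection of $\T M:=TM\oplus T^\ast M$ to $TM$. The pairing and the Courant bracket are
\begin{align*}
\langle X+\xi,Z+\eta\rangle=\tfrac12\big(\xi(Z)+\eta(X)\big),\qquad
\lb X+\xi,Z+\eta\rb=[X,Z]+\mcL_X\eta-\iota_Zd\xi-\iota_Z\iota_XH.
\end{align*}
For sections $u,u'$ and a function $f$ we have
\begin{align}
\rho\lb u,u'\rb=[\rho(u),\rho(u')],\qquad
\lb u,fu'\rb=f\lb u,u'\rb+(\rho(u)f)u',\qquad
\lb u,df\rb=d(\rho(u)f).
\label{eq:courant}
\end{align}
A \textsl{Dirac structure} is a Lagrangian subbundle of $\T M_\C$ whose sections are closed under the bracket.

\begin{defn}
A \textsl{generalized complex structure} is an orthogonal endomorphism $\J$ of $\T M$ with $\J^2=-1$, such that $L:=\ker(\J-i)$ is a Dirac structure.
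\end{defn}

\noindent
A Dirac structure $L$ arises in this way exactly when $L\cap\bar L=0$, that is, when it has no nonzero real elements. In that case the pairing identifies $\bar L$ with $L^\ast$. The map $\pi:=\rho\circ\J|_{T^\ast M}$ is a Poisson structure, and we write $X_f:=\pi(df)$ and $\{f,g\}:=X_fg$.

\begin{defn}
Let $\varphi:M_1\to M_2$ be a smooth map with $\varphi^\ast H_2=H_1$. For $X\in T_xM_1$ and $\eta\in T^\ast_{\varphi(x)}M_2$ we call $X+\varphi^\ast\eta$ and $\varphi_\ast X+\eta$ \textsl{related}. The map is \textsl{holomorphic} for $\J_1,\J_2$ if $\J_1u_1$ and $\J_2u_2$ are related whenever $u_1$ and $u_2$ are.
\end{defn}

\noindent
Two operations on Dirac structures are needed in Section \ref{sec:trans}. If $B$ is a closed complex $2$--form, then $e^B_\ast:X+\xi\mapsto X+\xi-\iota_XB$ takes Dirac structures to Dirac structures. If $L$ is a Dirac structure on $(M_2,H_2)$, and $\varphi^\ast$ is injective on $L\cap T^\ast_{\varphi(x)}(M_2)_\C$ for each $x\in M_1$, then the \textsl{backward image}
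\begin{align*}
\mfB\varphi(L):=\{X+\varphi^\ast\eta\ |\ \varphi_\ast X+\eta\in L\}
\end{align*}
is a Dirac structure on $(M_1,\varphi^\ast H_2)$.

\section{Blowing up submanifolds}
\label{sec:blow}

From now on $Y\subset M$ is a closed embedded submanifold of codimension $2l>0$. By an ideal we mean a sheaf of ideals of complex valued smooth functions, and $\mfm$ is the ideal of all functions vanishing on $Y$.

\begin{defn}[\cite{BCL}]
An ideal is a \textsl{holomorphic ideal} for $Y$ if it is the unit ideal away from $Y$, and if around each point of $Y$ there are coordinates $(x,z)\in\R^m\times\C^l$ in which $Y=\{z=0\}$ and the ideal is generated by $z^1,\ldots,z^l$.
\end{defn}

\noindent
The \textsl{blow-up} $p:\widetilde M\to M$ of such an ideal is obtained by replacing $\C^l$, in each of these charts, with $\{(z,\ell)\in\C^l\times\mbP^{l-1}\,|\,z\in\ell\}$. Near $Y$ two systems of generators satisfy $z'=az$ for an invertible matrix $a$ of smooth functions, and the pieces are glued by $\ell'=a\ell$. The map $p$ is a diffeomorphism from the complement of the nowhere dense submanifold $E:=p^{-1}(Y)$ onto $M\backslash Y$. Over a chart $(x,z)$ the blow-up is covered by $l$ charts. The first has coordinates
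\begin{align}
(x,z^1,v^2,\ldots,v^l),\qquad v^j:=z^j/z^1,\qquad E=\{z^1=0\},
\label{eq:chart}
\end{align}
and the others are obtained by permuting the $z^j$.

In any chart $(x,z)$ with $Y=\{z=0\}$, a function has a \textsl{Taylor series along $Y$}. This is a formal power series in $z,\bar z$ whose coefficients are smooth functions of $x$. \textsl{Borel's lemma} \cite[Theorem 1.2.6]{Hor} says that locally every such series is the Taylor series of a smooth function. If $g$ has Taylor series zero, then $g/|z|^2$ is smooth, and therefore
\begin{align}
g=\sum_k z^k\,\frac{\bar z^kg}{|z|^2}\in\langle z^1,\ldots,z^l\rangle.
\label{eq:flat}
\end{align}

\subsection{Generalized Poisson submanifolds}
\label{sec:sub}

\begin{defn}
We call $Y\subset(M,\J)$ a \textsl{generalized Poisson submanifold} if $\J N^\ast Y=N^\ast Y$.
\end{defn}

\noindent
Fix such a $Y$. Then $N^\ast Y_\C$ is the direct sum of $N^{\ast1,0}Y:=N^\ast Y_\C\cap L$ and its conjugate. Let $\A:=\rho(\Gamma(L))$. This is a sheaf of complex vector fields, closed under Lie brackets and under multiplication by functions. Call an ideal \textsl{invariant} if it is preserved by $\A$, and define
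\begin{align}
I_Y:=\big\{f\ \big|\ X_1\cdots X_rf|_Y=0\ \text{ for all } r\geq0 \text{ and } X_1,\ldots,X_r\in\A\big\}.
\label{eq:ideal}
\end{align}
By the Leibniz rule $I_Y$ is an ideal, and by construction it is the largest invariant ideal contained in $\mfm$. We call it the \textsl{canonical ideal} of $Y$.

\begin{prop}
\label{prop:ideal}
The ideal $I_Y$ is the unique invariant holomorphic ideal for $Y$. Along $Y$, the differentials of its elements span $N^{\ast1,0}Y$.
\end{prop}

\begin{proof}
We work near a point of $Y$, in coordinates $(x,w)$ such that $Y=\{w=0\}$ and the $dw^k|_Y$ form a frame of $N^{\ast1,0}Y$. As $L$ is isotropic, $Xw^k|_Y=0$ for all $X\in\A$. As the $d\bar w^k|_Y$ are independent in $\bar L\cong L^\ast$, there are $V_1,\ldots,V_l\in\A$ with $V_j\bar w^k|_Y=\delta_j^k$. Hence $X-\sum_j(X\bar w^j)V_j$ is tangent to $Y$ for every $X\in\A$. Writing $V^\beta:=V_1^{\beta_1}\cdots V_l^{\beta_l}$, we claim that
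\begin{align}
f\in I_Y\iff V^\beta f|_Y=0\ \text{ for all multi-indices }\beta.
\label{eq:test}
\end{align}
Indeed, assume the right hand side, and assume inductively that the condition in (\ref{eq:ideal}) holds for products of fewer than $r$ vector fields. Then $X_1\cdots X_rf|_Y$ is symmetric in the $X_i$, because $\A$ is closed under brackets. It does not change if $X_1$ is replaced by $\sum_j(X_1\bar w^j)V_j$, because $X_2\cdots X_rf$ vanishes on $Y$. Moving each factor to the front in turn, we express it as a combination of the $V^\beta f|_Y$. This proves (\ref{eq:test}).

Call a function $g$ \textsl{formally antiholomorphic} if its Taylor series has the form $\sum_\alpha c_\alpha(x)\bar w^\alpha$. For such $g$,
\begin{align*}
V^\beta g|_Y=\beta!\,c_\beta+\big(\text{terms depending only on the $c_\alpha$ with }|\alpha|<|\beta|\big).
\end{align*}
Given any $f$, the equations $V^\beta g|_Y=V^\beta f|_Y$ therefore have a unique solution $(c_\alpha)$. By (\ref{eq:test}) and Borel's lemma we conclude:
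\begin{itemize}
\item[a)] For every $f$ there is a formally antiholomorphic $g$ with $f-g\in I_Y$.
\item[b)] A formally antiholomorphic function in $I_Y$ has Taylor series zero.
\end{itemize}
Applying a) to $f=w^k$ gives functions $z^k=w^k-g^k\in I_Y$. Since $w^k$ and $V_jw^k$ vanish on $Y$, we have $g^k\in\mfm^2$. So $(x,z)$ is again a chart of the kind we started with, and b) holds for it as well.

Now take $f\in I_Y$. Collecting the terms of its Taylor series that are divisible by some $z^k$, and using Borel's lemma, we write $f=\sum_kz^kf_k+g$ with $g$ formally antiholomorphic in the chart $(x,z)$. Then $g\in I_Y$, so $g\in\langle z^1,\ldots,z^l\rangle$ by b) and (\ref{eq:flat}). Thus $I_Y=\langle z^1,\ldots,z^l\rangle$.

Finally, any invariant holomorphic ideal for $Y$ is contained in $I_Y$, so its generators satisfy $z'=az$. The matrix $a$ is invertible along $Y$ because the $dz'^k$ are independent. Hence the two ideals coincide.
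\end{proof}

\noindent
For a function $f$ we put $e_f:=(\J-i)df\in\Gamma(\bar L)$, so that $\rho(e_f)=X_f$.

\begin{lem}
\label{lem:bracket}
\leavevmode
\begin{itemize}
\item[i)] $I_Y$ and its conjugate $\bar I_Y$ are Poisson ideals.
\item[ii)] If $f\in I_Y$, then $e_f\in I_Y\cdot\Gamma(\bar L)$.
\item[iii)] If $f,g\in I_Y$ and $X\in\A$, then $X\{f,g\}-\{Xf,g\}-\{f,Xg\}\in I_Y^2$.
\end{itemize}
\end{lem}

\begin{proof}
i) For every $f$ we have $X_f=\rho((\J+i)df)\in\A$, and $\pi$ is real.

ii) For every $u\in\Gamma(L)$ we have $\langle u,e_f\rangle=-i\rho(u)f\in I_Y$.

iii) Write $X=\rho(u)$ with $u\in\Gamma(L)$. Since $\lb u,df\rb=d(Xf)$,
\begin{align*}
s:=\lb u,e_f\rb-e_{Xf}=\lb u,(\J+i)df\rb-(\J+i)d(Xf).
\end{align*}
The first expression has coefficients in $I_Y$, by ii), (\ref{eq:courant}) and the invariance of $I_Y$. The second is a section of $L$. Hence $s\in I_Y\cdot\Gamma(L)$, and so $\rho(s)=[X,X_f]-X_{Xf}$ maps $I_Y$ into $I_Y^2$. Apply it to $g$.
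\end{proof}

\noindent
By i), $\mfm=I_Y+\bar I_Y$ is a Poisson ideal, so each $N_y^\ast Y$ is a Lie algebra with $[d_yf,d_yg]=d_y\{f,g\}$. Again by i), its complexification is the direct sum of two Lie ideals, $N_y^{\ast1,0}Y$ and its conjugate. Consequently $(N_y^\ast Y,\J)$ is a complex Lie algebra, isomorphic to $N_y^{\ast1,0}Y$ by projection.

\begin{defn}[\cite{Pol}]
A complex Lie algebra $\mfg$ is \textsl{degenerate} if $a[b,c]+b[c,a]+c[a,b]=0$ in $\mathrm{Sym}^2_\C\,\mfg$ for all $a,b,c\in\mfg$. We say that $N^\ast Y$ is degenerate if all its fibers are.
\end{defn}

\noindent
For $f,g,h\in I_Y$ consider
\begin{align*}
c(f,g,h):=f\{g,h\}+g\{h,f\}+h\{f,g\}\in I_Y^2.
\end{align*}
Its quadratic Taylor term at $y\in Y$ is the expression in the definition, evaluated on $d_yf,d_yg,d_yh$. So $N^\ast Y$ is degenerate if and only if all $c(f,g,h)$ lie in $\mfm^3$. The ideal $\mfm^3$ is larger than $I_Y^3$; it contains $\bar z^1(z^1)^2$, for instance. The maximality of $I_Y$ bridges this gap.

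\begin{prop}
\label{prop:cube}
If $N^\ast Y$ is degenerate, then $c(f,g,h)\in I_Y^3$ for all $f,g,h\in I_Y$.
\end{prop}

\begin{proof}
Work in a chart $(x,z)$ for $I_Y$, and let $S$ be the vector space spanned by $I_Y^3$ and the functions $c(f,g,h)$. By hypothesis $S\subset I_Y^2\cap\mfm^3$. Moreover $\A$ preserves $S$, because by Lemma \ref{lem:bracket} iii)
\begin{align*}
Xc(f,g,h)\equiv c(Xf,g,h)+c(f,Xg,h)+c(f,g,Xh)\mod I_Y^3.
\end{align*}
Each element of $S$ can be written as $z^TQz$, with $Q$ a symmetric matrix of smooth functions. Let $K$ be the ideal generated by the entries of all symmetric $Q$ with $z^TQz\in S$. From $S\subset\mfm^3$ we get $K\subset\mfm$. If $X\in\A$, then $Xz=az$ for some matrix $a$, and
\begin{align*}
X(z^TQz)=z^T(XQ+a^TQ+Qa)z.
\end{align*}
So if $z^TQz\in S$, the entries of $XQ+a^TQ+Qa$ lie in $K$, and hence so do those of $XQ$. This shows that $K$ is invariant. Therefore $K\subset I_Y$, and $S\subset I_Y^3$.
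\end{proof}

\begin{thm}[\cite{BCL}]
\label{thm:main}
Let $Y$ be a closed generalized Poisson submanifold of $(M,H,\J)$, and $p:\widetilde M\to M$ the blow-up of its canonical ideal. There is a generalized complex structure on $(\widetilde M,p^\ast H)$ making $p$ holomorphic if and only if $N^\ast Y$ is degenerate.
\end{thm}

\begin{proof}
On $\widetilde M\backslash E=M\backslash Y$ such a structure must equal $\J$. Conversely, suppose that $\J$ extends to a smooth endomorphism of $\T\widetilde M$. By continuity the extension is a generalized complex structure. Also by continuity $p$ is holomorphic, since the related pairs are parametrized by the vector bundle $T\widetilde M\oplus p^\ast T^\ast M$. So we must decide when the real, skew-symmetric form $\langle\J\cdot,\cdot\rangle$ extends smoothly over $E$.

In the chart (\ref{eq:chart}), a frame of $\T\widetilde M_\C$ is given by the coordinate vector fields, the forms $dx^a,dz^1,d\bar z^1$, and the forms $dv^j,d\bar v^j$. Call the frame elements other than $dv^j,d\bar v^j$ \textsl{regular}. Under the identification $\T\widetilde M=p^\ast\T M$ away from $E$, they extend to smooth sections of $p^\ast\T M_\C$. Hence $\langle\J t,t'\rangle$ is smooth if $t$ and $t'$ are regular. By reality and skew-symmetry, it remains to examine $\langle\J dv^j,t\rangle$ for all $t$ in the frame.

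By Lemma \ref{lem:bracket} ii) we have $\J dz^j=i\,dz^j+\sum_rz^re^j_r$ with $e^j_r\in\Gamma(\bar L)$. Since $dv^j=(dz^j-v^jdz^1)/z^1$, it follows that
\begin{align}
\J dv^j=i\,dv^j+\sum_rv^r\big(e^j_r-v^je^1_r\big),\qquad\text{where } v^1=1.
\label{eq:Jdv}
\end{align}
So $\langle\J dv^j,t\rangle$ is smooth for regular $t$. It is also smooth for $t=d\bar v^k$. Indeed, for $e\in\Gamma(\bar L)$ the vector field $Z=\rho(e)$ preserves $\bar I_Y$, and every element of $\bar I_Y$ is divisible by $\bar z^1$ in our chart. Hence $2\langle e,d\bar v^k\rangle=(Z\bar z^k-\bar v^kZ\bar z^1)/\bar z^1$ is smooth. The only entries left are
\begin{align}
2\langle\J dv^j,dv^k\rangle=\Big\{\frac{z^j}{z^1},\frac{z^k}{z^1}\Big\}=\frac{c(z^1,z^j,z^k)}{(z^1)^3}.
\label{eq:vv}
\end{align}

If $N^\ast Y$ is degenerate, the numerator lies in $I_Y^3$ by Proposition \ref{prop:cube}. It is then divisible by $(z^1)^3$ in our chart, and $\J$ extends.

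Conversely, suppose that (\ref{eq:vv}) is smooth. Write $c(z^1,z^j,z^k)=z^TQz$ with $Q$ symmetric, so that (\ref{eq:vv}) equals $v^TQv/z^1$. Then $v^T(Q|_Y)v=0$ for all $v\in\C^l$ with $v^1=1$, and hence $Q|_Y=0$. Using all $l$ charts, we find $c(z^i,z^j,z^k)\in\mfm^3$ for all $i,j,k$. As the $dz^i$ span $N^{\ast1,0}Y$, this says that $N^\ast Y$ is degenerate.
\end{proof}

\subsection{Generalized Poisson transversals}
\label{sec:trans}

\begin{defn}
We call $Y\subset(M,\J)$ a \textsl{generalized Poisson transversal} if $\J N^\ast Y\cap(N^\ast Y)^\perp=0$.
\end{defn}

\noindent
Since $(N^\ast Y)^\perp=TY\oplus T^\ast M|_Y$, this means that $\pi$ maps $N^\ast Y$ isomorphically onto a complement $N$ of $TY$ in $TM|_Y$. By skew-symmetry, $\pi$ then maps the annihilator of $N$ into $TY$. The formula
\begin{align}
\omega(\pi\alpha,\cdot):=-\alpha|_N,\qquad\alpha\in N^\ast Y,
\label{eq:omega}
\end{align}
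makes $N$ a symplectic vector bundle. In this section $Y$ is compact.

\subsubsection{A closed form on the blow-up}

We make the following choices:
\begin{itemize}
\item[i)] a complex structure $\jj$ on $N$ for which $g:=\omega(\cdot,\jj\,\cdot)$ is a metric, and a unitary connection on $N$;
\item[ii)] a tubular embedding into $M$ of a neighborhood $U$ of the zero section of $N$, whose derivative along $Y$ is the identity of $TY\oplus N$;
\item[iii)] a real function $\chi$ with compact support in $U$, equal to $1$ near $Y$.
\end{itemize}
We regard $U$ as a subset of $M$. The fiberwise complex linear functions on $N$ generate a holomorphic ideal for $Y$, whose blow-up $p:\widetilde M\to M$ is the \textsl{differentiable blow-up} of $Y$. Thus $p^{-1}(U)$ is a neighborhood of the zero section $E$ in the tautological line bundle $\widetilde N\to\mbP(N)$.

The connection splits vectors and covectors on the fiber bundles $N\to Y$ and $\widetilde N\to Y$ into horizontal and vertical parts, written $X=X^h+X^v$ and $\alpha=\alpha^h+\alpha^v$. The map $p_\ast$ respects the splittings. It is the identity on horizontal vectors, viewed as vectors on $Y$, and on vertical vectors it intertwines the complex structures, both denoted $\jj$. On $N\backslash Y$ define
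\begin{align*}
\theta_z(X):=\frac{g(\jj z,X^v)}{|z|^2},\qquad\tau:=d(\chi\theta).
\end{align*}

\begin{lem}
\label{lem:tau}
The form $\tau$ extends to a closed $2$--form on $\widetilde M$ with compact support. Near $E$, horizontal and vertical vectors are $\tau$--orthogonal, and $\tau(X,\jj X)\geq0$ for vertical $X$. The inequality is strict if $0\neq X\in\ker p_\ast$.
\end{lem}

\begin{proof}
The form $\theta$ is $\C^\ast$--invariant and constant on the generators of the action. So $d\theta$ is the pull-back of a form on $\mbP(N)$, and it extends to $\widetilde N$. If $Z$ is the horizontal lift of a vector field on $Y$, then $\theta(Z)=0$ and the flow of $Z$ is unitary on fibers, so $\iota_Zd\theta=\mcL_Z\theta$ vanishes on vertical vectors. On each fiber $d\theta=i\partial\bar\partial\log|z|^2$, which is the pull-back of a Fubini--Study form on $\mbP(N_y)$. This gives the inequalities, since $\ker p_\ast$ consists of the vectors tangent to the submanifolds $\mbP(N_y)\subset E$.
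\end{proof}

\subsubsection{Blowing up}

A covector killed by $p^\ast$ is zero or conormal to $Y$, while a covector in $L$ is killed by $\pi$. As $\pi$ is injective on $N^\ast Y_\C$, the backward image $\mfB p(L)$ is a Dirac structure on $(\widetilde M,p^\ast H)$. The same is then true of
\begin{align*}
L_\epsilon:=e^{i\epsilon\tau}_\ast\,\mfB p(L),\qquad\epsilon\in\R.
\end{align*}

\begin{thm}[\cite{BCL}]
\label{thm:trans}
The differentiable blow-up of a compact generalized Poisson transversal $Y\subset(M,H,\J)$ has a generalized complex structure which, away from a neighborhood of $E$, is isomorphic to $\J$ away from a neighborhood of $Y$. It is given by $L_\epsilon$ for any sufficiently small $\epsilon>0$, and its deformation class does not depend on the choices made.
\end{thm}

\begin{proof}
Outside the support of $\chi$ the map $p$ identifies $L_\epsilon$ with $L$. We show that $L_\epsilon$ has no nonzero real elements. A real element has the form $X+p^\ast(\eta+i\alpha)-i\epsilon\iota_X\tau$, where $X,\eta,\alpha$ are real and $p_\ast X+\eta+i\alpha\in L$. The last condition says that $p_\ast X+\eta=\J\alpha$. Hence
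\begin{align}
p_\ast X=\pi\alpha,\qquad p^\ast\alpha=\epsilon\,\iota_X\tau,
\label{eq:real}
\end{align}
and it suffices to show that these equations force $\alpha=0$ and $X=0$.

Fix a metric on $Y$, and consider the quadratic form $q(\alpha):=\alpha(\jj(\pi\alpha)^v)$ on $T^\ast U$. Along $Y$ we have $(\pi\alpha)^v=\pi(\alpha^v)$, so $q(\alpha)=-|\pi(\alpha^v)|^2$ by (\ref{eq:omega}). By compactness there is a compact neighborhood $W$ of $Y$, over which Lemma \ref{lem:tau} applies and
\begin{align}
q(\alpha)<0\quad\text{whenever }\alpha\neq0\text{ and }|\alpha^h|\leq|\alpha^v|.
\label{eq:cone}
\end{align}
Take a solution of (\ref{eq:real}) over $W$. The horizontal parts of the equations are $X^h=(\pi\alpha)^h$ and $\alpha^h=\epsilon\,\iota_{X^h}\tau$. Thus $|\alpha^h|\leq C\epsilon|\alpha|$ for a constant $C$ independent of the point and of $\epsilon$. If $C\epsilon\leq\frac12$, it follows that $|\alpha^h|\leq|\alpha^v|$. On the other hand,
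\begin{align*}
q(\alpha)=(p^\ast\alpha)(\jj X^v)=\epsilon\,\tau(X^v,\jj X^v)\geq0.
\end{align*}
So $\alpha=0$ by (\ref{eq:cone}). Then $X\in\ker p_\ast$ and $\iota_X\tau=0$, whence $X=0$ by Lemma \ref{lem:tau}.

Outside the interior of $W$ the map $p$ is a diffeomorphism, and (\ref{eq:real}) becomes $X=\pi\alpha$ and $\alpha=\epsilon\,\iota_{\pi\alpha}\tau$. Since $\tau$ has compact support, there is no nonzero solution for small $\epsilon$. Thus $L_\epsilon$ is generalized complex for all $\epsilon$ in some interval $(0,\epsilon_0)$, and varying $\epsilon$ in this interval is a deformation.

Any two sets of choices i)--iii) are joined by a smooth path. Indeed, compatible complex structures form a contractible space, and unitary connections and cut-off functions form convex sets. Two embeddings as in ii) are isotopic near $Y$ through such embeddings, by the uniqueness of tubular neighborhoods \cite[Chapter 4, Section 5]{Hir}, and we may shrink the support of $\chi$ before applying the isotopy. Along the path the blow-ups form a smooth family of manifolds which is a product outside a compact set, and hence is trivial. By compactness, $W$, $C$ and $\epsilon_0$ can be chosen uniformly along the path. For small $\epsilon$ the structures $L_\epsilon$ then give the required deformation.
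\end{proof}

\subsection{A remark on normal forms}
\label{sec:compare}

We close by comparing the constructions above with those of \cite{BCL}. Nothing here was used in the proofs.

For a generalized Poisson submanifold, the ideal in \cite[Section 3.1]{BCL} is defined using Bailey's charts. In such a chart $\J$ is, up to a $B$--field, the product of the symplectic space $\R^{2n-2k}$ and a holomorphic Poisson structure $\sigma$ on $\C^k$. The submanifold is $\R^{2n-2k}\times Z$, where $Z=\{z^1=\cdots=z^l=0\}$ is a holomorphic Poisson submanifold, and the ideal is declared to be $\langle z^1,\ldots,z^l\rangle$. The sheaf $\A$ is unchanged by $B$--fields, and in this chart it is generated by the vector fields $\partial_{x^a}$, $\partial_{\bar z^b}$ and $\sigma(dz^b)$. All of them preserve $\langle z^1,\ldots,z^l\rangle$, so this ideal equals $I_Y$ by Proposition \ref{prop:ideal}. Theorem \ref{thm:main} therefore concerns exactly the blow-up of \cite{BCL}.

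For a transversal, the tubular neighborhood in \cite[Section 3.2]{BCL} is chosen so that, up to a $B$--field, $L$ is the transform by $e_\ast^{i\,d(\mu\theta)}$ of a Dirac structure pulled back from $Y$. Here $\mu:=\frac12|z|^2$, and $\theta$ comes from a suitable unitary connection. The blow-up is then the cut along a level set $\mu=\epsilon$. Use this neighborhood and connection, and take for $\chi$ a function of $\mu$ with $1+\epsilon\chi'>0$. The radial map that changes $\mu$ into $\mu+\epsilon\chi$ extends to a diffeomorphism from $\widetilde M$ to the cut. It preserves $\theta$ and the projection to $Y$, so it pulls $d(\mu\theta)$ back to $d(\mu\theta)+\epsilon\tau$. Up to a $B$--field, it therefore identifies the structure of \cite{BCL} with $L_\epsilon$.

\end{document}
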